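\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\mcL}{\mathcal L}
\newcommand{\xray}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\co}{\mathfrak o}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title[A Short Proof of the Ilten--S\"uss Classification]
{A Short Proof of the Ilten--S\"uss Classification of Equivariant Vector Bundles}
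\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal variety on which a torus acts faithfully. A theorem of
Ilten and S\"u\ss{} embeds the equivariant vector bundles on $X$ into a category
of filtered bundles on a quotient stack, and states that this embedding is an
equivalence for factorial $X$. We prove it by writing down the inverse functor,
which reduces the theorem to the correspondence between line bundles and
divisors. We also show that the statement needs one amendment: the filtrations
consist of saturated subsheaves, which need not be sub-bundles.
\end{abstract}
\maketitle

\section{Introduction}

Klyachko \cite{Kl} classified equivariant vector bundles on a toric variety by
filtrations of a single vector space. Ilten and S\"u\ss{} \cite{IS} extended his
classification to torus actions of any complexity, with a vector bundle on a
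quotient stack in place of the vector space. The aim of this note is to give a
short and elementary proof of their theorem.

We first fix notation. The ground field $K$ is algebraically closed, of any
characteristic. Let $T$ be a torus and $X$ a \emph{$T$-variety}, meaning a normal
variety on which $T$ acts faithfully. The points with finite stabilizer form an
open set $W$, and we put $Z=[W/T]$. The finitely many prime divisors of $X$
which miss $W$ are denoted by $D_\rho$, $\rho\in\xray$.

\begin{definition}\label{def:filt}
A \emph{$(Z,\xray)$-filtration} is a vector bundle $\E$ on $Z$ equipped, for each
$\rho\in\xray$, with a decreasing chain of coherent subsheaves $\E^\rho(i)$,
$i\in\ZZ$, which is
\begin{enumerate}
\item \emph{full}: $\E^\rho(i)$ equals $\E$ for $i\ll0$ and $0$ for $i\gg0$;
\item \emph{saturated}: every quotient $\E/\E^\rho(i)$ is torsion free.
\end{enumerate}
Morphisms are the maps of bundles which preserve all the chains.
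\end{definition}

Such a filtration is \emph{$X$-compatible} if it splits into line bundles over
certain open subsets of $Z$; see Definition~\ref{def:comp}. We call $X$
\emph{factorial} if all its Weil divisors are Cartier.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{IS}}]\label{thm:main}
Restricting to $W$ and filtering by order of vanishing along the $D_\rho$ defines
a fully faithful functor $\bF$ from $T$-equivariant vector bundles on $X$ to
$X$-compatible $(Z,\xray)$-filtrations. For factorial $X$, it is an equivalence of
categories.
\end{theorem}

The hypotheses, the functor and the compatibility condition are those of
\cite{IS}. The one difference is that \cite{IS} requires the $\E^\rho(i)$ to be
sub-bundles, so that the quotients in (2) are locally free. With that requirement
the theorem is false: Example~\ref{ex:counter} gives a smooth threefold for which
no fully faithful functor to such filtrations exists. The rest of the original
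statement is contained in Theorem~\ref{thm:main}. In particular, for factorial $X$
every compatible filtration by sub-bundles comes from a unique equivariant bundle.
The original statement follows word for word whenever $\bF$ does produce
sub-bundles, for instance if $X$ is affine or of complexity at most one
(Remark~\ref{rem:sub}).

The argument in \cite{IS} builds $\bF$ from weight spaces of direct images on the
stack and checks independence of choices. It then proves fullness by an extension
argument, and essential surjectivity by gluing local models. We replace these
steps by one formula, which defines a functor $\bG$ in the opposite direction.
Both functors commute with direct sums and with restriction to invariant open
sets, so it is enough to compare them in rank one. There the theorem says that a
Weil divisor on $X$ is a Weil divisor on $W$ together with an integer for each
$D_\rho$. Beyond textbook facts, the proof uses only Sumihiro's theorem.

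Most of the ingredients have antecedents. Local splitting into line bundles is
used in \cite{Kl,Pa,IS}. The description of $\bF$ by orders of vanishing is
\cite[Remark 3.4]{IS}, and line bundles are extended by closing up divisors in
\cite[Section 4]{IS}. The functor $\bG$ is a Rees construction (see
\cite[Section 3]{As}). It is modelled on the description of toric reflexive
sheaves in \cite[Theorem 5.19]{Pe} and on the formula for global sections in
\cite[Proposition 6.1]{IS}. Weil divisors are attached to invariant sections of
toric sheaves in \cite{AHW}, and vector spaces over $K(X)^T$ underlie the
classification by buildings in complexity one \cite{DGKM}.
Lemma~\ref{lem:nbhd} supplies a step which is taken without proof in \cite{IS}.

Section~\ref{sec:prelim} contains three lemmas on torus actions. We prove full
faithfulness in Section~\ref{sec:F} and finish the proof of
Theorem~\ref{thm:main} in Section~\ref{sec:comp}. The last two sections are
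complements: Section~\ref{sec:sub} concerns sub-bundles, and
Section~\ref{sec:fam} treats bundles on $X\times S$ for a scheme $S$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Torus Actions}
Let $M$ be the character lattice of $T$ and $N$ its dual. Varieties are
irreducible and separated, orbits are orbits of closed points, and an action is
faithful if its kernel is the trivial group scheme.

Sumihiro's theorem \cite[Corollary 2]{Su} says that a normal variety with a torus
action is covered by invariant affine open sets. On such a set, functions and
sections of equivariant quasi-coherent sheaves are sums of semi-invariants. Hence
a point of it has finite stabilizer exactly when the semi-invariant functions not
vanishing there have weights spanning $M_\QQ$. Also, two disjoint closed invariant
subsets of it are separated by an invariant function: take the weight zero part of
a function which is $0$ on one and $1$ on the other. Finally, the weights of a
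faithful action generate $M$, so for each $u\in M$ we may fix
$\chi^u\in K(X)^*$ of weight $u$. We write $k=K(X)^T$.

\begin{lemma}[cf.\ {\cite[Proposition 2.2]{Pa}}]\label{lem:frame}
An equivariant vector bundle on $X$ has a basis of semi-invariant sections on an
invariant neighbourhood of any given point.
\end{lemma}
\begin{proof}
On an invariant affine neighbourhood, choose semi-invariant sections which give a
basis of the fiber at the point. The locus where they form a basis is open and
invariant.
\end{proof}

\begin{lemma}\label{lem:div}
Let $T$ act on a normal variety with finite general stabilizer. If an invariant
rational function $h\neq 0$ has order $a\ne0$ along a prime divisor $D$, then a
general point of $D$ has finite stabilizer.
\end{lemma}
\begin{proof}
Choose finitely many semi-invariant rational functions $g_j\neq0$ whose weights
span $M_\QQ$. The functions $g_j^a\,h^{-\ord_D g_j}$ are defined and nonzero at a
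general point of $D$, and their weights still span $M_\QQ$.
\end{proof}

In particular, $\ord_{D_\rho}$ vanishes on $k^*$. The order of a semi-invariant
function along $D_\rho$ therefore depends only on its weight, and does so
additively. Thus $\rho$ defines an element of $N$, written $u\mapsto u(\rho)$, by
\begin{equation}\label{eq:ord}
\ord_{D_\rho}f=-u(\rho)\qquad\text{for all $f\in K(X)^*$ of weight $u$.}
\end{equation}
This is the cocharacter used in \cite{IS}; compare \cite[Proposition 3.2]{HS}.

For an orbit $\co\subseteq X$, let $W_\co$ be the union of the orbits in $W$ which
have $\co$ in their closure. Clearly $W_\co$ lies in every invariant open
neighbourhood of $\co$. We need a converse.

\begin{lemma}\label{lem:nbhd}
If an invariant open set $U\subseteq W$ contains $W_\co$, then $\co$ has an
invariant open neighbourhood $Y$ with $Y\cap W\subseteq U$.
\end{lemma}
\begin{proof}
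After removing $\overline\co\setminus\co$ and shrinking, we may assume that $X$ is
affine and $\co$ is closed. Let $Y$ be the complement of
$\overline{W\setminus U}$, and suppose that $\co\not\subseteq Y$. Then some
irreducible closed invariant set $C$ contains $\co$, meets $W$ and misses $U$,
namely a component of $\overline{W\setminus U}$. Choose $C$ minimal with these
properties, and let $y\in C\cap W$.

Since $y\notin W_\co$, the closure of $Ty$ is disjoint from $\co$. So there is an
invariant function $h$ with $h(y)=1$ and $h|_\co=0$. Let $C'$ be a component of
$C\cap\{h=0\}$ containing $\co$. It is invariant, and it is the image of a prime
divisor of zeros of $h$ on the normalization of $C$. The normalization map is
finite and equivariant, so it preserves dimensions of orbits. By
Lemma~\ref{lem:div}, $C'$ meets $W$. This contradicts minimality.
\end{proof}

\subsection{Sheaves on the Quotient}\label{sec:sheaves}
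A quasi-coherent sheaf on $Z$ is the same as an equivariant quasi-coherent sheaf
on $W$, and an open subset of $Z$ is the same as an invariant open subset of $W$.
We make these identifications and need nothing else about stacks.

Given such a sheaf $\E$, let $\E_\eta$ be its stalk at the generic point of $W$,
and let $E\subseteq\E_\eta$ be the $k$-subspace of invariants. The space $\E_\eta$
has a $K(X)$-basis of semi-invariants, and dividing by the $\chi^u$ gives a basis
of invariants. A vector is invariant exactly when its coordinates in this basis
are. Hence $\E_\eta=K(X)\otimes_kE$.

This applies to equivariant subsheaves as well. Since a saturated subsheaf is
determined by its generic stalk, the saturated equivariant subsheaves of $\E$
correspond to the $k$-subspaces $E'\subseteq E$: the subsheaf consists of the
sections lying in $K(X)\otimes_kE'$. So we may write a $(Z,\xray)$-filtration as
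$\bE=(\E,\{E^\rho(i)\})$, where the $E^\rho(i)$ are full decreasing filtrations of
the finite-dimensional $k$-vector space $E$.

\section{The Functor $\bF$ and its Inverse}\label{sec:F}

Let $\CO_\rho$ be the local ring of $X$ at the generic point of $D_\rho$, and
$\m_\rho$ its maximal ideal. Let $\V$ be an equivariant vector bundle on $X$, with
stalk $\V_\rho$ at this point. Define $\bF(\V)$ by
\begin{equation}\label{eq:F}
\E=\V|_W,\qquad E^\rho(i)=E\cap\m_\rho^i\V_\rho .
\end{equation}
The $E^\rho(i)$ are $k$-subspaces because $k\subseteq\CO_\rho$. For fixed $\rho$
they have union $E$ and intersection $0$, so they form a full filtration.

Conversely, given a $(Z,\xray)$-filtration $\bE$, consider the $\CO_\rho$-modules
$\Lambda_\rho=\sum_i\m_\rho^{-i}E^\rho(i)$ in $\E_\eta$. For nonempty open
$Y\subseteq X$, set
\begin{equation}\label{eq:G}
\bG(\bE)(Y)=\E(Y\cap W)\cap\bigcap_{\rho\,:\,D_\rho\cap Y\ne\emptyset}\Lambda_\rho .
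\end{equation}
In other words, $\bG(\bE)$ is the intersection, in the constant sheaf $\E_\eta$,
of the direct images on $X$ of $\E$ and of the $\Lambda_\rho$. It is a $T$-stable
quasi-coherent subsheaf of the direct image of $\E$, and so an equivariant sheaf
extending $\E$.

The formulas show that $\bF$ and $\bG$ are functors which commute with direct
sums. They also commute with restriction to a nonempty invariant open set $Y$,
where $\bE|_Y$ consists of $\E|_{Y\cap W}$ and the filtrations for those $D_\rho$
which meet $Y$.

\begin{lemma}\label{lem:one}\leavevmode
\begin{enumerate}
\item If $\mcL$ is an equivariant line bundle on $X$, then $\bG\bF(\mcL)=\mcL$.
\item If $\bE$ has rank one and $X$ is factorial, then $\bG(\bE)$ is a line bundle
and $\bF\bG(\bE)=\bE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bE$ have rank one. Choose $0\ne e\in E$, and let $a_\rho$ be the largest $i$
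with $e\in E^\rho(i)$. Let $\Delta$ be the Weil divisor on $X$ which equals
$\divv(e)$ on $W$ and has coefficient $a_\rho$ at $D_\rho$. Since
$\Lambda_\rho=\m_\rho^{-a_\rho}e$, a vector $fe$ with $f\in K(X)^*$ lies in
\eqref{eq:G} exactly when $\divv(f)+\Delta\ge0$ on $Y$. That is,
\[
\bG(\bE)=\CO_X(\Delta)\cdot e .
\]
If $\bE=\bF(\mcL)$, then $\Delta$ is the divisor of $e$ as a rational section of
$\mcL$, so the right side is $\mcL$ because $X$ is normal. If $X$ is factorial,
the right side is a line bundle in which $e$ has order $a_\rho$ along $D_\rho$.
\end{proof}

\begin{theorem}\label{thm:F}
Every equivariant vector bundle $\V$ on $X$ satisfies $\bG\bF(\V)=\V$. The functor
$\bF$ is fully faithful.
\end{theorem}
\begin{proof}
Both sides are subsheaves of the constant sheaf $\V_\eta$, so we may compare them
locally. They agree by Lemmas~\ref{lem:frame} and \ref{lem:one}(1). Hence any
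morphism $\psi\colon\bF(\V)\to\bF(\V')$ extends to $\bG(\psi)\colon\V\to\V'$. The
extension is unique because $W$ is dense.
\end{proof}

\section{Compatibility Conditions}\label{sec:comp}

For an orbit $\co$, put $\xray_\co=\{\rho\in\xray\mid\co\subseteq D_\rho\}$ and
$M_\co=M/\xray_\co^\perp$.

\begin{definition}[{\cite[Definition 4.1]{IS}}]\label{def:comp}
A $(Z,\xray)$-filtration is \emph{$X$-compatible} if, for each orbit $\co$, there
are an invariant open set $U$ with $W_\co\subseteq U\subseteq W$ and direct sums
$\E_{[u]}$ of equivariant line bundles on $U$ such that
\[
\E|_U=\bigoplus_{[u]\in M_\co}\E_{[u]},\qquad
\E^\rho(i)|_U=\bigoplus_{u(\rho)\ge i}\E_{[u]}
\quad\text{for all $\rho\in\xray_\co$, $i\in\ZZ$.}
\]
\end{definition}

Together with Theorem~\ref{thm:F}, the next result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:comp}\leavevmode
\begin{enumerate}
\item The functor $\bF$ takes values in $X$-compatible filtrations.
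\item If $X$ is factorial and $\bE$ is $X$-compatible, then $\bG(\bE)$ is a vector
bundle and $\bF\bG(\bE)=\bE$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:frame}, $\V$ has a basis $s_1,\dots,s_r$ with weights
$u_1,\dots,u_r$ on an invariant neighbourhood $Y$ of $\co$. The vectors
$s_j/\chi^{u_j}$ form a $k$-basis of $E$. For $\rho\in\xray_\co$, formula
\eqref{eq:ord} shows that $E^\rho(i)$ is spanned by those with $u_j(\rho)\ge i$.
So take $U=Y\cap W$, and let $\E_{[u]}$ be generated by the $s_j$ with
$[u_j]=[u]$.

(2) Given $\co$, choose $U$ as in Definition~\ref{def:comp} and $Y$ as in
Lemma~\ref{lem:nbhd}. Remove from $Y$ the $D_\rho$ which do not contain $\co$.
Then $\bE|_Y$ is a direct sum of filtrations of rank one, so both claims hold on
$Y$ by Lemma~\ref{lem:one}(2). These sets $Y$ cover $X$, and in particular every
$D_\rho$ meets one of them. Hence both claims hold on $X$.
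\end{proof}

\section{Sub-bundles}\label{sec:sub}

We now show that ``torsion free'' in Definition~\ref{def:filt} cannot be replaced
by ``locally free''. The argument for local freeness in
\cite[Lemmas 3.2 and 3.3]{IS} is valid on invariant affine open sets meeting
$D_\rho$, but these need not cover $W$.

\begin{ex}\label{ex:counter}
Let $X=\A^3\setminus\{0\}$ with coordinates $x,y,z$, and let $T=K^*$ scale $z$.
Then $Z=\Spec R$ with $R=K[x,y]$, and the only divisor missing $W$ is
$D_\rho=\{z=0\}$. Consider the equivariant rank two bundle
\[
\V=(\CO_Xe_1\oplus\CO_Xe_2\oplus\CO_Xe_3)/(xe_1+ye_2+ze_3),
\]
where $e_1$, $e_2$ and $ze_3$ are invariant. As a bundle on $Z$, we have
$\E=Re_1\oplus Re_2$. The section $v=xe_1+ye_2=-ze_3$ has order one along
$D_\rho$, and $e_2$ has order zero. The form $\ell(pe_1+qe_2)=yp-xq$ identifies
$\E/Rv$ with the ideal $(x,y)$, so $Rv$ is saturated. Therefore
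\[
\E^\rho(0)=\E,\qquad \E^\rho(1)=Rv,\qquad \E^\rho(2)=0,
\]
and $\E^\rho(0)/\E^\rho(1)\cong(x,y)$ is not locally free.

No other functor can repair this. By Theorem~\ref{thm:F}, the equivariant
endomorphisms of $\V$ are the endomorphisms of $\E$ preserving $Rv$. They do not
all commute: $\alpha=\ell(\cdot)v$ and $\beta=\ell(\cdot)e_1$ satisfy
$\alpha\beta=y\alpha$ and $\beta\alpha=0$. Their only idempotents are $0$ and $1$,
since any other would have $Rv$ as its image or kernel and so make it a direct
summand. On the other hand, a filtration by sub-bundles on $\A^2$ is a direct sum
of filtrations of rank one, because it splits and finitely generated projective
$R$-modules are free \cite{Se}. So either its endomorphisms commute or they
include a nontrivial idempotent. Hence there is no fully faithful functor from
equivariant bundles on $X$ to filtrations by sub-bundles.
\end{ex}

\begin{rem}\label{rem:sub}
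In two important cases, compatible filtrations do consist of sub-bundles.

First, let $\dim X-\dim T\le1$. The locus where $\E/\E^\rho(i)$ is not locally
free is invariant and has codimension at least two in the normal variety $W$.
Orbits in $W$ have codimension at most one, so this locus is empty.

Second, suppose that the closure of every orbit in $W$ meets every $D_\rho$. Then
the sets $W_\co$ with $\co\subseteq D_\rho$ cover $W$, and
Definition~\ref{def:comp} makes $\E^\rho(i)$ locally a direct summand. This
applies to all affine $X$, since by \eqref{eq:ord} no invariant function separates
$D_\rho$ from an orbit closure.
\end{rem}

\section{Families of Vector Bundles}\label{sec:fam}

The same two functors give the relative versions
\cite[Theorems 3.1 and 4.2]{IS}. Let $S$ be a $K$-scheme. We define
$(Z\times S,\xray)$-filtrations as in Definition~\ref{def:filt}, using
quasi-coherent subsheaves. Fullness is required locally on $S$, and the quotients
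must be torsion free over $\CO_X$. For compatibility, $U\subseteq W\times S$ must
contain $W_\co\times s$, where $s$ runs through the closed points of $S$.
Factoriality is replaced by the following condition from \cite{IS}.
\begin{itemize}
\item[$(\dagger)$] If $\Omega\subseteq X\times S$ is invariant, affine and open,
then each equivariant line bundle on $\Omega\cap(W\times S)$ extends to one on
$\Omega$ with local semi-invariant generators whose weights $u$ satisfy
$u(\rho)=0$ whenever $D_\rho\times S$ meets $\Omega$.
\end{itemize}

\begin{theorem}\label{thm:fam}
For any $S$, formula \eqref{eq:F} defines a fully faithful functor from
equivariant vector bundles on $X\times S$ to $X$-compatible
$(Z\times S,\xray)$-filtrations. It is an equivalence if $(\dagger)$ holds and $S$
is locally of finite type.
\end{theorem}
\begin{proof}
The claims are local on $S$, so let $S=\Spec B$. We regard sheaves on $X\times S$
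as quasi-coherent $\CO_X$-modules with an action of $B$. The description of
saturated subsheaves in Section~\ref{sec:sheaves} does not need finite rank. So
the filtrations are given by $k\otimes B$-submodules of $E$, and \eqref{eq:F} and
\eqref{eq:G} make sense as written.

Call $(Y\times S)_f$ a \emph{chart} if $Y\subseteq X$ is invariant, affine and
open, and $f$ is an invariant function on $Y\times S$. Every invariant open
neighbourhood of a point $\xi\in Y\times S$ contains a chart around $\xi$. Indeed,
some semi-invariant $g=\sum a_l\otimes b_l$ on $Y\times S$ vanishes outside the
neighbourhood but not at $\xi$. We may take all $a_l$ of the same weight as $g$.
One of them, say $a$, is nonzero at $\xi$, and we use $(Y_a\times S)_{g/a}$.

Restricting to a chart means restricting to $Y$ and inverting $f\in k\otimes B$.
Localization preserves sums and finite intersections, so it commutes with $\bF$
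and $\bG$. Moreover, given a cover by charts, $E^\rho(i)$ is determined by its
localizations at the charts meeting $D_\rho\times S$. Indeed, their functions $f$
generate the unit ideal in $K(D_\rho)\otimes B$, and hence in $k\otimes B$ by
faithful flatness.

A line bundle on a chart with a generator of weight $u$ arises from such a bundle
on $Y$ by tensoring with $B$ and inverting $f$. Both operations commute with $\bF$
and $\bG$. So its filtrations drop from $E$ to $0$ just after $i=u(\rho)$, and
$\bG$ recovers it. By the proof of Lemma~\ref{lem:frame}, any equivariant bundle
$\V$ is a sum of such line bundles on each chart of a finite cover. Thus
$\bF(\V)$ is full and compatible, and $\bG\bF(\V)=\V$. Full faithfulness follows
as in Theorem~\ref{thm:F}.

Now assume $(\dagger)$, let $B$ be finitely generated, and let $\bE$ be
compatible. The proof of Lemma~\ref{lem:nbhd} applies to the orbit $\co\times s$
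of $X\times S$. So on some chart around $\co\times s$, the filtration $\bE$ is a
sum of line bundles, each with filtrations dropping just after $i=u(\rho)$ for
some $u\in M$. Shift the weights of such a summand by $-u$, extend it using
$(\dagger)$, and shift back. On a smaller chart the result has a generator whose
weight agrees with $u$ on $\xray_\co$, so it has the prescribed filtrations. These
charts contain all closed points, and hence cover $X\times S$. On each of them
$\bG(\bE)$ is a vector bundle with filtration $\bE$, so the same holds globally.
\end{proof}

\begin{rem}
The last assertion is stated in \cite{IS} for arbitrary $S$, but it needs a
finiteness hypothesis, since neighbourhoods of the sets $\co\times s$ need not
cover $X\times S$. Take $S=\Spec K(t)$ and $X=\Spec K[x]\times\A^2$, with
$(K^*)^2$ scaling the coordinates of $\A^2$. Condition $(\dagger)$ holds, because
invariant divisors on $W\times S$ are divisors of invariant functions. The lines
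in $\CO^2$ spanned by $(1,0)$ and $(1,x-t)$ define two filtrations, which are
compatible with $U=\{x\ne t\}$. They have no common splitting near $x=t$, so they
do not come from a vector bundle. For arbitrary $S$ satisfying $(\dagger)$, the
proof above still shows that the image of $\bF$ consists of the filtrations which
decompose as in Definition~\ref{def:comp} on every chart of some cover.
\end{rem}

\end{document}
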